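\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Notation}[Theorem]{Notation}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zf}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\title{An elementary proof of the classification of Boolean degree $1$
functions in high-dimensional finite vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ihringer showed that all {\it Boolean degree $1$ functions}
  ({\it Cameron-Liebler classes}) on the $k$-spaces of $\Ff_q^n$
  are trivial when $k \geq 2$ and $n$ is large.
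  We give a short, self-contained proof which treats all $k$ at once
  and replaces Ramsey theory by an identity for finite differences.
  It also lowers the required dimension from tower type to cubic in $q$:
  it suffices that $\min(k,n-k) \geq 2$ and $\max(k,n-k) \geq 2(q-1)^3+2$.
\end{abstract}

\section{Introduction}

On the hypercube $\{0,1\}^n$, a real polynomial of degree at most $1$
with values in $\{0,1\}$ is a constant, a coordinate, or the negation
of a coordinate. The corresponding problem for subspaces is harder.
Let $V$ be a vector space of dimension $n$ over $\Ff_q$.
Its $k$-spaces form the {\it Grassmann scheme} $J_q(n,k)$.
A function $f$ on $J_q(n,k)$ has {\it degree $1$} if the $1$-spaces $P$
of $V$ can be given real weights $\wt(P)$ such that
\[
  f(S) = \sum_{P \subseteq S} \wt(P) \qquad \text{for every $k$-space $S$,}
\]
and it is {\it Boolean} if all its values are $0$ or $1$.
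In finite geometry, the supports of these functions go by the name of
{\it Cameron-Liebler classes}.

\begin{Notation}
  For a $1$-space $P$ and a hyperplane $H$, let $x_P(S)$ and $y_H(S)$
  be the indicators of $P \subseteq S$ and of $S \subseteq H$.
\end{Notation}

\noindent
The following Boolean degree $1$ functions are called {\it trivial}:
\begin{enumerate}[(I)]
  \item $0$,
  \item $x_P$,
  \item $y_H$,
  \item $x_P + y_H$ with $P \nsubseteq H$,
  \item $1-f$ with $f$ as in (I)--(IV).
\end{enumerate}
As in \cite{Ihringer}, we write $B(n,k,q)$ if $J_q(n,k)$ has no others.
The conjecture of Cameron and Liebler \cite{CL1982} that $B(4,2,q)$
always holds fails for every odd $q$ \cite{BD1999,Drudge1998}.
For $\min(k,n-k) \geq 2$ and $n \geq 5$, no non-trivial example is known,
and none exists if $q \leq 5$; see \cite{FI2019} and its references.
The main theorem of Ihringer \cite{Ihringer} says that for all $q$ and
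$k \geq 2$ there is a $c_0(k,q)$ such that $B(n,k,q)$ holds whenever
$\max(k,n-k) \geq c_0(k,q)$. We prove it in the following explicit form.

\begin{Theorem}\label{thm:main}
  Let $q$ be a prime power, let $k \geq 2$, and put
  \[
    c_0(k,q) = k + 2(k-1)(q^{k-1}-1)^3.
  \]
  If $\max(k,n-k) \geq c_0(k,q)$, then every Boolean degree $1$ function
  on $J_q(n,k)$ is trivial.
\end{Theorem}

Ihringer's theorem is also stated with a threshold that depends only on $q$,
see \cite{Filmus2026}. A short supplement to our proof gives this form too.

\begin{Theorem}\label{thm:uniform}
  Let $q$ be a prime power. If $\min(k,n-k) \geq 2$ and
  $\max(k,n-k) \geq 2(q-1)^3+2$, then every Boolean degree $1$ function
  on $J_q(n,k)$ is trivial.
\end{Theorem}

The proof in \cite{Ihringer} reduces to $k=2$ by an induction from
\cite{FI2019}. It finds the possible weights by one application of the
projective and $q$ nested applications of the affine Ramsey theorem of
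Graham, Leeb, and Rothschild \cite{GLR1972}, and it concludes with results of
Drudge \cite{Drudge1998} and Metsch \cite{Metsch2010}.
The simplest earlier proof that we know is Filmus's exposition
\cite{Filmus2026}. It replaces the results of Drudge and Metsch, as well as
the induction, by direct case analyses, but it keeps the nested Ramsey
argument, whose bound has a tower dependence on $q$.
When $k$ and $n-k$ are both large, the classification also follows from
the structure theorem of Filmus and Ihringer for degree $d$ \cite{FI2026},
which rests on the density Hales-Jewett theorem and on hypercontractivity.

Our proof of Theorem \ref{thm:main} uses none of these results and
needs no reduction to $k=2$. The idea is to rescale the weights to integers
between $0$ and $r = q^{k-1}$ and to read them modulo $r$.
Parallel affine $(k-1)$-spaces then have the same weight.
This forces the weights to be a polynomial of degree less than $r$
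(Lemma \ref{lem:degree}), so a Chevalley-type argument yields an affine
$(k-1)$-space of constant weight {\it through a prescribed point}.
A Ramsey theorem gives no control over the position of the monochromatic
subspace, and this is why the earlier proofs iterate it.

Several ideas are borrowed. Determining weights from affine subspaces of
constant weight, and recognizing the hyperplane by its intersections with
lines, both come from \cite{Ihringer}.
The use of duality and restriction in Section \ref{sec:uniform} follows
\cite{Filmus2026}. Lemma \ref{lem:schanuel} is Schanuel's variant of
Chevalley's theorem, and we include its short proof.
For $k=2$, the rescaled weights form a $(t \bmod q)$-arc in the sense of
\cite{KLPR}. For functions with values in a field, the link between
conditions on lines and low degree is familiar from coding theory,
cf.~\cite{GKS2013}.

\section{Preliminaries}

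Dimensions are vector space dimensions; {\it points} are $1$-spaces and
{\it lines} are $2$-spaces. An $a$-space has $[a] := \frac{q^a-1}{q-1}$
points and equally many hyperplanes, and $[a+1]-[a] = q^a$.
We extend any function on points, such as $\wt$, to subspaces by
summing over their points. The three facts in this section are standard.

\begin{Lemma}\label{lem:count}
  Let $X$ be a $j$-space in a $(k+1)$-space $T$, where $1 \leq j \leq k$.
  For any weighting of the points, the $k$-spaces $S$ between $X$ and $T$ satisfy
  \[
    \sum_{X \subseteq S \subseteq T} \wt(S) = q^{k-j}\, \wt(X) + [k-j]\, \wt(T).
  \]
\end{Lemma}
\begin{proof}
  A point of $X$ lies in $[k-j+1]$ of these $k$-spaces.
  Any other point of $T$ lies in $[k-j]$ of them.
\end{proof}

\begin{Lemma}\label{lem:hyperplane}
  Let $n \geq 3$ and $0 \leq \rho < q$. Let $\cA$ be a set of points which
  meets every line in $\rho$ points modulo $q$.
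  Then $\cA$ or its complement is empty or a hyperplane.
\end{Lemma}
\begin{proof}
  If $\rho = 1$, then each line has $1$ or $q+1$ points in $\cA$.
  So $\cA$ is a subspace which meets all lines, that is, $V$ or a hyperplane.
  If $\rho = 0$, then this applies to the complement of $\cA$.
  Otherwise each line has exactly $\rho$ points in $\cA$.
  Counting $\cA$ along the lines through a point in $\cA$, and through a
  point not in $\cA$, gives $1 + [n-1](\rho-1) = [n-1]\rho$, which is false.
\end{proof}

The next result goes back to Schanuel \cite{Schanuel1974}.
See \cite{CFS,Wilson2006} for generalizations and for arguments like the one below.

\begin{Lemma}[Schanuel (1974)]\label{lem:schanuel}
  Let $r$ be a power of a prime $p$.
  Let $F_1, \ldots, F_s \in \Zf[z_1, \ldots, z_m]$ have degree at most $d$
  and no constant term. If $m > sd(r-1)$, then there is a nonzero
  $z \in \{0,1\}^m$ such that $r$ divides all $F_i(z)$.
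\end{Lemma}
\begin{proof}
  The integer-valued polynomial $\Phi = \prod_{i} \binom{F_i-1}{r-1}$ has
  degree less than $m$. So each of its monomials misses a variable, and
  \[
    \sum_{z \in \{0,1\}^m} (-1)^{z_1 + \cdots + z_m}\, \Phi(z) = 0.
  \]
  As $\Phi(0) = \pm 1$, some $z \neq 0$ has $p \nmid \Phi(z)$.
  For $a = F_i(z)$, the identity $a \binom{a-1}{r-1} = r \binom{a}{r}$
  now shows that $r \mid a$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first prove Proposition \ref{prop:constant}, which takes the place of
Ramsey theory, and then apply it to the point weights.
Let $r$ be a prime power and let $U = \Ff_r^m$.

\begin{Notation}
  Call $h: U \rightarrow \Zf$ \emph{balanced} if, for every $v \in U$,
  the residue of $\sum_{t \in \Ff_r} h(u+tv)$ modulo $r$ does not depend
  on $u \in U$. Put $(\Delta_v h)(u) = h(u+v) - h(u)$.
\end{Notation}

\noindent
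The condition is automatic for $v=0$.
The operators $\Delta_v$ commute, and $\Delta_0 = 0$.

\begin{Lemma}\label{lem:degree}
  If $h$ is balanced, then applying any $r$ operators $\Delta_v$ to $h$
  gives a function which vanishes modulo $r$.
\end{Lemma}
\begin{proof}
  Index the $r$ vectors as $v_a$, $a \in \Ff_r$, and put $h' = \Delta_{v_0} h$.
  As $h$ is balanced,
  \begin{equation}\label{eq:zero}
    \sum_{t \in \Ff_r} h'(u+tv) \equiv 0 \pmod{r} \qquad \text{for all } u,v \in U.
  \end{equation}
  Fix $u \in U$. For $t \in \Ff_r$, consider
  \begin{align*}
    D(t) &:= \Big( \prod_{a \neq 0} \Delta_{(1-at)v_a} \, h' \Big)(u) \\
      &\phantom{:}= \sum_{I \subseteq \Ff_r \setminus \{0\}} (-1)^{r-1-|I|}\,
        h'\Big( u + \sum_{a \in I} v_a - t \sum_{a \in I} a v_a \Big).
  \end{align*}
  Applying \eqref{eq:zero} for each $I$ gives $\sum_t D(t) \equiv 0 \pmod r$.
  If $t \neq 0$, then the factor with $a = t^{-1}$ is $\Delta_0$, so $D(t) = 0$.
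  Hence $D(0) \equiv 0 \pmod r$, which is the assertion.
\end{proof}

\begin{Proposition}\label{prop:constant}
  Let $h_1, h_2$ be balanced and let $m > 2(r-1)^3$. Then there is a nonzero
  $v \in U$ such that $h_1$ and $h_2$ are both constant modulo $r$ on $\Ff_r v$.
\end{Proposition}
\begin{proof}
  Let $e_1, \ldots, e_m$ be a basis of $U$. For $z \in \{0,1\}^m$, put
  $v_z = \sum_j z_j e_j$. Translation by $t v_z$ is the operator
  $\prod_j (1 + z_j \Delta_{te_j})$, so
  \[
    h_i(t v_z) - h_i(0) = \sum_{\emptyset \neq J \subseteq \{1, \ldots, m\}}
      \Big( \prod_{j \in J} \Delta_{te_j} \, h_i \Big)(0) \cdot \prod_{j \in J} z_j.
  \]
  By Lemma \ref{lem:degree}, the terms with $|J| \geq r$ vanish modulo $r$.
  Dropping them leaves, for each $i \in \{1,2\}$ and each $t \neq 0$, an integer
  polynomial in $z$ of degree at most $r-1$ with no constant term.
  Apply Lemma \ref{lem:schanuel} to these $2(r-1)$ polynomials and take $v = v_z$.
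\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $f$ be a Boolean degree $1$ function with weights $\wt$.
  Choose a $k$-space $S_0$ which contains a point of minimal weight and a point
  of maximal weight. The function $1-f$ has weights $\frac{1}{[k]} - \wt$,
  so passing to it exchanges the roles of these two points.
  Thus we may assume that $f(S_0) = 1$.

  Let $Q \subseteq S_0$ be a point of minimal weight. Put $r = q^{k-1}$ and
  \[
    g(P) = r\,(\wt(P) - \wt(Q)) \geq 0.
  \]
  Write $\cP(i)$ for the set of points $P$ with $g(P) = i$.
  With $c = -r[k]\,\wt(Q)$, we have
  \begin{equation}\label{eq:gS}
    g(S) = c + r f(S) \qquad \text{for every $k$-space $S$.}
  \end{equation}

  \medskip
  {\bf Claim 1:} Every point $P$ has $g(P) \in \{0, 1, \ldots, r\}$,
  and $g(P) < r$ if $P \nsubseteq S_0$.
  \medskip

  Let $P \neq Q$ and let $T$ be a $(k+1)$-space containing $S_0$ and $P$.
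  Apply Lemma \ref{lem:count} to $P$ and to $Q$, and subtract:
  \[
    g(P) = \sum_{\substack{P \subseteq S \subseteq T \\ Q \nsubseteq S}} f(S)
         \; - \sum_{\substack{Q \subseteq S \subseteq T \\ P \nsubseteq S}} f(S).
  \]
  Each sum has $[k]-[k-1] = r$ terms, all in $\{0,1\}$.
  If $P \nsubseteq S_0$, then $f(S_0) = 1$ occurs in the second sum.
  Claim 1 follows. In particular, $c$ is an integer.

  \medskip
  {\bf Claim 2:} Every point $P$ has $g(P) \in \{0,1,r\}$, and $c < r$.
  \medskip

  Let $P$ be a point with $g(P) < r$, possibly $P = Q$.
  Put $m = 2(r-1)^3+1$. As $c_0(k,q) > k$, the hypothesis says that
  $n \geq k + c_0(k,q) = (k+1) + (k-1)m$.
  So there is a subspace $U$ of dimension $(k-1)m$ which meets $\spn{S_0,P}$
  trivially. Identify $U$ with $\Ff_r^m$ by an $\Ff_q$-linear bijection;
  spans $\spn{\cdot}$ are still taken over $\Ff_q$.
  Write $P = \spn{b_1}$ and $Q = \spn{b_2}$, and define
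  \[
    h_i(u) = g(\spn{b_i + u}) \qquad \text{for } u \in U.
  \]
  If $u \neq 0$, then $b_i + u \notin S_0$.
  So, by Claim 1, all values of $h_1$ and $h_2$ lie in $\{0, \ldots, r-1\}$.

  For nonzero $v \in U$, the set $W = \Ff_r v$ is a $(k-1)$-space of $V$.
  The points of the $k$-space $\spn{b_i+u, W}$ outside $W$ are the $r$ points
  $\spn{b_i+u+tv}$, $t \in \Ff_r$. Hence
  \begin{equation}\label{eq:affine}
    g(\spn{b_i+u, W}) = g(W) + \sum_{t \in \Ff_r} h_i(u+tv).
  \end{equation}
  By \eqref{eq:gS}, the left-hand side is $c$ modulo $r$ for every $u$,
  so $h_1$ and $h_2$ are balanced. By Proposition \ref{prop:constant}, we can
  choose $W$ such that both are constant modulo $r$ on $W$.
  In view of their range, both are constant on $W$.
  For $u = 0$, \eqref{eq:affine} becomes
  \[
    g(\spn{P,W}) = g(W) + r\, g(P), \qquad g(\spn{Q,W}) = g(W).
  \]
  By \eqref{eq:gS}, these two numbers differ by at most $r$, so $g(P) \leq 1$.
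  This proves the first part of the claim.
  It follows that $g \leq 1$ on the points of $W$, as none of them is in $S_0$.
  Thus $c \leq g(\spn{Q,W}) = g(W) \leq [k-1] < r$.

  \medskip
  {\bf Claim 3:} The set $\cP(1)$ is empty, a hyperplane,
  or the complement of a hyperplane.
  \medskip

  Two intersecting lines $L, L'$ lie in a common $(k+1)$-space, so
  $q^{k-2}(\wt(L) - \wt(L'))$ is an integer by Lemma \ref{lem:count}.
  That is, $g(L) \equiv g(L') \pmod q$. Any two lines are met by a third,
  so this congruence holds for all pairs of lines.
  By Claim 2, $g(L)$ is congruent modulo $q$ to the number of points of $L$
  in $\cP(1)$. As $Q \notin \cP(1)$, Lemma \ref{lem:hyperplane} gives Claim 3.

  \medskip

  It remains to read off $f$. As $c < r$, every $k$-space has $g(S) < 2r$.
  Any two points lie in a $k$-space, so $|\cP(r)| \leq 1$.
  For a hyperplane $H$, a $k$-space $S$ has
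  \begin{equation}\label{eq:H}
    [k-1] + r\, y_H(S) \text{ points in } H \quad \text{and} \quad
    r - r\, y_H(S) \text{ points outside } H.
  \end{equation}
  If $\cP(1)$ is the complement of $H$, then $\cP(r)$ is empty, since a
  $k$-space through a point of $\cP(r)$ and a point outside $H$
  would have $g(S) \geq 2r$.
  By \eqref{eq:gS}, \eqref{eq:H}, and Claims 2 and 3, $f$ therefore differs by a
  constant from one of
  \[
    0, \qquad x_R, \qquad y_H, \qquad x_R + y_H \ \ (R \nsubseteq H), \qquad 1 - y_H,
  \]
  where $R$ is the point in $\cP(r)$, if there is one.
  Two Boolean functions which differ by a constant are equal or both constant.
  Hence $f$ is trivial.
\end{proof}

\section{A Bound Independent of $k$}\label{sec:uniform}

Apart from Claim 2, the proof above only uses $n \geq k+1 \geq 3$.
For large $k$, we can obtain Claim 2 from the case of lines.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
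  By \eqref{eq:H}, $y_H$ has degree $1$. The duality $S \mapsto S^\perp$
  exchanges the functions $x_P$ with the functions $y_H$, so it preserves
  degree $1$ and triviality. Hence $B(n,k,q)$ is equivalent to $B(n,n-k,q)$,
  and we may assume that $k \geq 2(q-1)^3+2$ and $n \geq k+2$.
  As $k \geq c_0(2,q)$, Theorem \ref{thm:main} gives $B(k+2,2,q)$,
  and thus $B(k+2,k,q)$.

  Let $f$, $S_0$, $Q$, $r$, $g$, and $c$ be as in Section \ref{sec:proof}.
  We only have to prove Claim 2. Let $T$ be a $(k+2)$-space through $S_0$,
  so the restriction $f|_T$ is trivial. By Lemma \ref{lem:count} with $j=1$,
  $f|_T$ determines all differences of point weights in $T$.
  As the minimum of $g$ on $T$ is $g(Q) = 0$, it determines $g$ on $T$.
  Write $\chi_R$ and $\chi_H$ for the indicators, on the points of $T$, of a point $R$
  and of a hyperplane $H$ of $T$. By \eqref{eq:gS} and \eqref{eq:H}, the
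  possibilities are as follows, where $R \nsubseteq H$ if both occur.
  \begin{equation}\label{eq:table}
  \begin{array}{l|l|l}
    f|_T & g \text{ on the points of } T & c \\ \hline
    0 \text{ or } 1 & 0 & 0 \text{ or } {-r} \\
    x_R & r\chi_R & 0 \\
    y_H & \chi_H & [k-1] \\
    x_R + y_H & r\chi_R + \chi_H & [k-1] \\
    1 - y_H & 1 - \chi_H & 0 \\ \hline
    1 - x_R & r - r\chi_R & \\
    1 - x_R - y_H & r - r\chi_R - \chi_H &
  \end{array}
  \end{equation}
  In the last two rows, $R$ is the only zero of $g$ in $T$. Then
  $R = Q \subseteq S_0$, which contradicts $f(S_0) = 1$.
  In the other rows, $g$ has values in $\{0,1,r\}$ and $c < r$.
  Every point lies in such a $T$, so Claim 2 holds.
\end{proof}

\section{Two-Intersection Sets}

Ihringer \cite{Ihringer} deduced from his theorem that, for large $n$, only the
obvious point sets have two intersection numbers with $k$-spaces.
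His deduction now comes with an explicit bound.

\begin{Corollary}
  Let $n,k,q$ be as in Theorem \ref{thm:uniform}, and let $\alpha < \beta$.
  If a set $\cA$ of points meets every $k$-space in $\alpha$ or $\beta$ points,
  then $\cA$ or its complement is empty, a point, or a hyperplane.
\end{Corollary}
\begin{proof}
  The weights $(\chi_{\cA} - \frac{\alpha}{[k]})/(\beta - \alpha)$ define a
  Boolean degree $1$ function, which is trivial by Theorem \ref{thm:uniform}.
  Up to scaling and an additive constant, these weights therefore appear in
  \eqref{eq:table}, with $V$ in place of $T$. They take at most two values,
  which excludes the rows involving both $R$ and $H$.
\end{proof}

\section{Future Work}

Two questions seem natural.
\begin{itemize}
  \item Filmus and Ihringer \cite{FI2019} conjectured that $B(n,2,q)$ holds for
  all $n \geq 5$, whereas we need $n \geq 2(q-1)^3+4$.
  The three factors $q-1$ come from the number of congruences, their degree,
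  and their modulus in Proposition \ref{prop:constant}.
  Is there a bound which does not depend on $q$?
  \item Can an analog of Lemma \ref{lem:degree} replace the density Hales-Jewett
  theorem in the structure theorem for Boolean degree $d$ functions \cite{FI2026}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BD1999}
A.~A. Bruen and K. Drudge,
The construction of Cameron-Liebler line classes in $\mathrm{PG}(3,q)$,
{\it Finite Fields Appl.} 5 (1999), 35--45.

\bibitem{CL1982}
P.~J. Cameron and R.~A. Liebler,
Tactical decompositions and orbits of projective groups,
{\it Linear Algebra Appl.} 46 (1982), 91--102.

\bibitem{CFS}
P.~L. Clark, A. Forrow, and J.~R. Schmitt,
Warning's second theorem with restricted variables, arXiv:1404.7793.

\bibitem{Drudge1998}
K. Drudge, {\it Extremal sets in projective and polar spaces},
PhD thesis, University of Western Ontario, 1998.

\bibitem{Filmus2026}
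Y. Filmus, Boolean degree one functions on the Grassmann scheme,
arXiv:2606.23465.

\bibitem{FI2019}
Y. Filmus and F. Ihringer,
Boolean degree 1 functions on some classical association schemes,
{\it J. Combin. Theory Ser. A} 162 (2019), 241--270.

\bibitem{FI2026}
Y. Filmus and F. Ihringer,
The structure of low degree Boolean functions on Grassmann graphs,
arXiv:2612.11396.

\bibitem{GLR1972}
R.~L. Graham, K. Leeb, and B.~L. Rothschild,
Ramsey's theorem for a class of categories,
{\it Adv. Math.} 8 (1972), 417--433.

\bibitem{GKS2013}
A. Guo, S. Kopparty, and M. Sudan,
New affine-invariant codes from lifting, {\it Proceedings of ITCS 2013}.

\bibitem{Ihringer}
F. Ihringer,
The classification of Boolean degree $1$ functions in high-dimensional
finite vector spaces, arXiv:2312.03975.

\bibitem{KLPR}
S. Kurz, I. Landjev, F. Pavese, and A. Rousseva,
The geometry of $(t \bmod q)$-arcs, arXiv:2211.16793.

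\bibitem{Metsch2010}
K. Metsch,
The non-existence of Cameron-Liebler line classes with parameter $2 < x \leq q$,
{\it Bull. Lond. Math. Soc.} 42 (2010), 991--996.

\bibitem{Schanuel1974}
S.~H. Schanuel,
An extension of Chevalley's theorem to congruences modulo prime powers,
{\it J. Number Theory} 6 (1974), 284--290.

\bibitem{Wilson2006}
R.~M. Wilson,
A lemma on polynomials modulo $p^m$ and applications to coding theory,
{\it Discrete Math.} 306 (2006), 3154--3165.

\end{thebibliography}

\end{document}
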